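\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PCP}{\mathbf{PCP}}
\newcommand{\GPCP}{\mathbf{GPCP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fd}{\mathfrak{d}}

\title{The Post correspondence problem in linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which finitely generated linear groups of characteristic zero have decidable general Post correspondence problem ($\GPCP$). They are precisely the groups of finite Pr\"ufer rank or, equivalently, the groups isomorphic to virtually solvable groups of rational matrices.

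The negative half follows from a theorem about arbitrary groups: $\GPCP$ is undecidable in every finitely generated group that has $\Z\wr\Z$ as a section. The positive half follows from an algorithm for the orbit and stabilizer problems for virtually solvable subgroups of $\GL_m(\Q)$. The same arguments show that the homogeneous problem $\PCP$ is decidable in a finitely generated torsion-free metabelian group if and only if the group has finite rank. In particular, both problems are decidable in the Baumslag--Solitar groups $BS(1,n)$ and undecidable in all non-abelian free solvable groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $G$ be a finitely generated group and let $\phi,\psi:F_n\to G$ be two homomorphisms from a free group. The Post correspondence problem $\PCP(G)$ asks whether $\phi(w)=\psi(w)\ne1$ for some $w\in F_n$. The general, or non-homogeneous, problem $\GPCP(G)$ asks whether the equation $a\phi(w)=\psi(w)$ has a solution for a given $a\in G$. The study of these problems was begun by Myasnikov, Nikolaev and Ushakov \cite{MNU}, who related the first one to equalizers, and the second one to twisted conjugacy and to the word problem in quotients of $G$. They proved that $\PCP$ is decidable in nilpotent groups, and that $\GPCP$ is undecidable as soon as $G$ has a non-abelian free subgroup.

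These two results leave open where decidability ends. The purpose of this paper is to find the exact boundary for $\GPCP$ among linear groups of characteristic zero. By the Tits alternative this is a question about virtually solvable groups. The answer turns out to depend on the rank of the group, and not on its derived length.

\subsection{Post correspondence problems in solvable groups}

Ciobanu, Levine and Logan \cite{CLL} extended the decidability of $\PCP$ to virtually nilpotent groups. For polycyclic groups both problems should be regarded as known: they reduce to the orbit-stabilizer problem for integral matrices solved in \cite{EO} (see Lemma~\ref{le:orbit} below, and see \cite{Rom} for twisted conjugacy). At the other end, Carvalho \cite{Car} recently proved that $\PCP$ is undecidable in non-abelian free groups.

The undecidability results for $\GPCP$ in \cite{MNU} include free solvable groups of derived length at least $3$ and large rank. They all come from the \emph{hereditary word problem}, that is, the uniform word problem for quotients by finitely many relators. This method cannot reach metabelian groups, where the hereditary word problem is decidable by Hall's theorem on residual finiteness \cite{Hall}. Several problems close to $\PCP$ are in fact decidable there: twisted conjugacy for a large class of endomorphisms \cite{VR}, subgroup intersection in free metabelian groups and in $\Z\wr\Z$ \cite{BMO}, and coset intersection in abelian-by-cyclic groups \cite{Dong}.

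For matrix groups, $\GPCP$ and $\PCP$ are special cases of the orbit and stabilizer problems. Over $\Q$ these two problems are undecidable in general \cite{Dixon,BK}. They are decidable for virtually nilpotent groups \cite{Dixon} and for polycyclic groups of integral matrices \cite{EO}. For arbitrary solvable groups of rational matrices Kopytov \cite{Kop} solved the membership problem, but we know of no earlier solution of the orbit problem. The difficulty is that stabilizers in such groups need not be finitely generated.

\subsection{Results}

A group has \emph{finite rank} (in the sense of Pr\"ufer) if there is a number $r$ such that each of its finitely generated subgroups can be generated by $r$ elements. Our main result is Theorem~\ref{th:main}:

\medskip
\noindent\emph{Let $G$ be a finitely generated linear group over a field of characteristic zero. Then $\GPCP(G)$ is decidable if and only if $G$ has finite rank.}

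\medskip
In Section~\ref{se:wreath} we show that $\GPCP$ is undecidable, already for $21$ pairs, in every finitely generated group, linear or not, in which some subgroup maps onto $\Z\wr\Z$. This covers both the groups with free subgroups and the free solvable groups treated in \cite{MNU}, as well as the free metabelian groups. The homogeneous problem $\PCP$ is undecidable in every group that contains $\Z\wr\Z$. As a corollary, the double twisted conjugacy problem for endomorphisms is undecidable in free metabelian groups of rank at least $21$.

In Section~\ref{se:finite-rank} we solve the orbit and stabilizer problems for all finitely generated virtually solvable subgroups of $\GL_m(\Q)$. Hence both $\PCP$ and $\GPCP$ are decidable in these groups. Section~\ref{se:connections} shows that every finitely generated linear group of characteristic zero falls under one of the two cases. For torsion-free metabelian groups we obtain the same classification for $\PCP$ (Theorem~\ref{th:metabelian}). The cases that remain open are described at the end of the paper.

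Some of the ideas have earlier sources. The encoding of words by $3\times3$ matrices is Paterson's \cite{Pat}. Maps of $\Z$ that are affine on residue classes were used to obtain undecidability by Conway \cite{Con}, and Claim~1 in Section~\ref{se:wreath} is a version of an observation of Terras \cite{Ter} on the $3x+1$ map. The use of a single linear operator that splits into finite chains, one for each computation, resembles Grabowski's work \cite{Gra} on group rings. The use of $p$-adic decision procedures in orbit problems goes back to Grunewald and Segal \cite{GS}.

\section{Post correspondence problems}\label{se:PCP}

\subsection{The classical Post correspondence problem}\label{se:classical}

A \emph{classical instance} is a list of pairs $(g_1,h_1),\ldots,(g_k,h_k)$ of words over the alphabet $\{1,2\}$. A \emph{match} for it is a sequence $d_1,\ldots,d_m\in\{1,\ldots,k\}$, $m\ge0$, such that
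$$
g_1g_{d_1}\cdots g_{d_m}=h_1h_{d_1}\cdots h_{d_m}.
$$
Thus a match is a solution of Post's problem that begins with the first pair. Neary \cite{Neary} proved that Post's problem is undecidable for five pairs of words. Since each of the pairs can be tried in the first place, \emph{the existence of a match is undecidable for $k=5$}.

Let $\nu(g)$ be the integer whose expansion in base $3$ is the word $g$, with $\nu(g)=0$ for the empty word. Put
$$
M_d=\begin{pmatrix}3^{|g_d|}&0&\nu(g_d)\\0&3^{|h_d|}&\nu(h_d)\\0&0&1\end{pmatrix}\quad(1\le d\le k),
\qquad
v_0=\begin{pmatrix}\nu(g_1)\\ \nu(h_1)\\1\end{pmatrix}.
$$

\begin{lemma}\label{le:paterson}
The vector $M_{d_m}\cdots M_{d_1}v_0$ has third coordinate $1$. Its first two coordinates are equal if and only if $d_1,\ldots,d_m$ is a match.
\end{lemma}
\begin{proof}
Since $\nu(gg')=3^{|g'|}\nu(g)+\nu(g')$, the first two coordinates are $\nu(g_1g_{d_1}\cdots g_{d_m})$ and $\nu(h_1h_{d_1}\cdots h_{d_m})$. The map $\nu$ is injective because the digit $0$ is not used.
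\end{proof}

\subsection{The Post correspondence problem in groups}

Let $G$ be a group with a fixed finite generating set. Elements of $G$ are given as words in the generators. A list of $n$ pairs of elements of $G$ is the same thing as a pair of homomorphisms $\phi,\psi:F_n\to G$, and we use the two descriptions interchangeably.

\medskip
\noindent{\bf The Post correspondence problem ($\PCP$) in $G$:}
Given $n$ and homomorphisms $\phi,\psi:F_n\to G$, decide whether there is $w\in F_n$ with $\phi(w)=\psi(w)\neq1$.

\medskip
\noindent{\bf The general Post correspondence problem ($\GPCP$) in $G$:}
Given $n$, homomorphisms $\phi,\psi:F_n\to G$ and a constant $a\in G$, decide whether there is $w\in F_n$ with $a\phi(w)=\psi(w)$.

\medskip
We write $\PCP_n$ and $\GPCP_n$ for the restrictions to at most $n$ pairs. Allowing constants on both sides of $\phi(w)$ and $\psi(w)$ gives a problem equivalent to $\GPCP$, see \cite[Section~2]{MNU}.

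Our $\PCP$ is the one of \cite{CLL}. The definition in \cite{MNU} asks instead that $w$ not be an identity of $G$, but, as pointed out in \cite{CLL}, the algorithm for nilpotent groups in \cite{MNU} solves the problem stated above. For $\GPCP$ we follow \cite{MNU} exactly.

\section{Connections to group theory}\label{se:connections}

\subsection{$\PCP$, $\GPCP$ and orbits of matrix groups}

In the next two problems a group $\Lambda\le\GL_m(\Q)$ is given by finitely many generating matrices.

\medskip
\noindent{\bf The orbit problem:} Given $\Lambda$ and $v,w\in\Q^m$, decide whether $w\in\Lambda v$.

\medskip
\noindent{\bf The stabilizer problem:} Given $\Lambda$ and $v\in\Q^m$, decide whether the stabilizer $\Lambda_v$ is trivial.

\begin{lemma}\label{le:orbit}
Let $G$ be a finitely generated virtually solvable subgroup of $\GL_m(\Q)$. Then $\GPCP(G)$ reduces to the orbit problem, and $\PCP(G)$ reduces to the stabilizer problem, for virtually solvable groups of rational matrices.
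\end{lemma}
\begin{proof}
Given $\phi,\psi:F_n\to G$, define a representation $\rho$ of $F_n$ on the space $\mathrm{Mat}_m(\Q)\oplus\Q^m$ by
$$
\rho(w)(X,y)=\bigl(\phi(w)X\psi(w)^{-1},\ \phi(w)y\bigr).
$$
Its image is a quotient of a subgroup of $G\times G$, so it is virtually solvable. The equality $a\phi(w)=\psi(w)$ holds if and only if $\rho(w)(I,0)=(a^{-1},0)$. In particular, $\rho(w)$ fixes $(I,0)$ if and only if $\phi(w)=\psi(w)$. For such $w$ we have $\rho(w)\ne1$ if and only if $\phi(w)\ne1$.
\end{proof}

\subsection{Groups of finite rank and $\Z\wr\Z$}

Write $W=\Z\wr\Z$ and let $t,u$ be its standard generators. The elements $t^iut^{-i}$, $i\in\Z$, form a basis of the free abelian base group of $W$. A group \emph{involves} $W$ if one of its subgroups maps onto $W$. The class of groups of finite rank is closed under subgroups, quotients and extensions, so a group of finite rank does not involve $W$. The following partial converse is standard, and we include the proof for completeness.

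\begin{lemma}\label{le:structure}
Let $G$ be a finitely generated group whose derived subgroup $U$ is torsion-free and nilpotent. Then either $G$ has finite rank, or $G/[U,U]$ contains $W$.
\end{lemma}
\begin{proof}
Let $t_1,\ldots,t_r$ generate $G$. The abelian group $G/U$ acts by conjugation on $V=(U/[U,U])\otimes\Q$, and $V$ is spanned by the orbits of the finitely many commutators $[t_i,t_j]$.

Suppose that for some $t\in G$ and $u\in U$ the images in $V$ of the elements $t^iut^{-i}$, $i\in\Z$, are linearly independent. Then the natural map from $W$ to $G/[U,U]$ is injective on the base group. It is therefore injective, since every non-trivial normal subgroup of $W$ meets the base group non-trivially.

Otherwise, for every $i$, each vector of $V$ lies in a finite-dimensional $\langle t_i\rangle$-invariant subspace. As $G=\langle t_1\rangle\cdots\langle t_r\rangle U$, every $G$-orbit spans a finite-dimensional subspace, and so $\dim V<\infty$. The lower central factors of $U$ are images of tensor powers of $U/[U,U]$, hence $U$ has finite Hirsch length. Its upper central factors are torsion-free, so they embed in finite-dimensional rational vector spaces. Thus $U$, and with it $G$, has finite rank.
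\end{proof}

We use the following theorem of Wehrfritz \cite{Weh2} (see also \cite{DFO}): \emph{a finitely generated, virtually torsion-free, virtually solvable group of finite rank embeds in $\GL_m(\Q)$ for some $m$.}

\begin{proposition}\label{pr:alternative}
Let $G$ be a finitely generated linear group of characteristic zero that does not involve $W$. Then $G$ has finite rank and is isomorphic to a virtually solvable subgroup of some $\GL_m(\Q)$.
\end{proposition}
\begin{proof}
Since $F_2$ maps onto $W$, the group $G$ has no subgroup $F_2$. So it is virtually solvable by \cite{Tits}. By the Lie--Kolchin--Mal'cev theorem \cite{Weh1}, a subgroup $G_0$ of finite index is triangularizable over an algebraically closed field. Then $[G_0,G_0]$ is unipotent, hence torsion-free and nilpotent. By Lemma~\ref{le:structure} the group $G_0$ has finite rank, and so does $G$. Finally, $G$ is virtually torsion-free by Selberg's lemma, and Wehrfritz's theorem applies.
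\end{proof}

\section{The wreath product $\Z\wr\Z$ and $\GPCP$}\label{se:wreath}

Let $F(t,u)$ be the free group on $t,u$, with its natural map onto $W$. We construct instances of $\GPCP$ that either have a solution in $F(t,u)$ or have no solution even in $W$. A single reduction then serves all the groups in between.

The idea is as follows. If a variable is sent by $\phi$ and $\psi$ to different powers of $t$, then the equation $a\phi(w)=\psi(w)$ in $W$ becomes a linear recurrence along the orbits of a partial map $T$ of $\Z$. These orbits are disjoint, and every finite sequence of indices can be read off one of them. So the equation tests all candidates for a match independently of each other.

\begin{theorem}\label{th:reduction}
There is an algorithm that, given a classical instance with $k$ pairs, constructs homomorphisms $\phi,\psi:F_{3k+6}\to F(t,u)$ and an element $a\in F(t,u)$ with the following properties.
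\begin{itemize}
\item[1)] If the instance has a match, then $a\phi(w)=\psi(w)$ in $F(t,u)$ for some $w$. Moreover, $\phi(w')=\psi(w')\ne1$ in $W$ for some $w'$.
\item[2)] If the instance has no match, then there is no $w$ with $a\phi(w)=\psi(w)$ in $W$, and there is no $w$ with $\phi(w)=\psi(w)\ne1$ in $W$.
\end{itemize}
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{se:classical}. Put $\alpha=k+1$ and $\beta=2k+3$. These numbers are coprime. Define a map $T:\Z\setminus\alpha\Z\to\Z$ by
$$
T(\alpha n+d)=\beta n+d+1\qquad(n\in\Z,\ 1\le d\le k).
$$
The map $T$ is strictly increasing. It has no fixed points, because $T(\alpha n+d)-(\alpha n+d)=(k+2)n+1\ne0$. Hence it has no periodic points. Its image is disjoint from $\beta\Z+1$.

\medskip
\noindent{\bf Claim 1.} For any $d_1,\ldots,d_m\in\{1,\ldots,k\}$ there are infinitely many $n\ge0$ such that the numbers $N_j=T^j(\beta n+1)$, $0\le j\le m$, are defined and satisfy
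$$
N_0\equiv d_1,\ \ldots,\ N_{m-1}\equiv d_m,\ N_m\equiv0\pmod\alpha.
$$

We show by induction on $j\le m$ that there are integers $n_j,c_j$ such that, for all $n=n_j+\alpha^je$ with $e\in\Z$, the first $j$ congruences hold and $N_j=c_j+\beta^{j+1}e$. For $j=0$ take $n_0=0$, $c_0=1$. Since $\beta$ is invertible modulo $\alpha$, the next congruence holds exactly when $e=e_0+\alpha e'$ for a suitable fixed $e_0$. Then $N_j=c+\alpha\beta^{j+1}e'$ with $c$ fixed. If $j<m$, this gives $N_{j+1}=T(c)+\beta^{j+2}e'$, which completes the induction step. For $j=m$ it shows that all the congruences hold for $n$ in some residue class modulo $\alpha^{m+1}$. This proves the claim.

\medskip
Now we construct $\phi$ and $\psi$. In $F(t,u)$ put $u_i=t^iut^{-i}$, and split these elements into five families:
$$
x_N=u_{5N},\quad y_N=u_{5N+1},\quad z_N=u_{5N+2},\quad r_N=u_{5N+3},\quad s_N=u_{5N+4}\qquad(N\in\Z).
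$$
For $p,q\in\Z$ write $\langle p,q\rangle_N=x_N^p\,z_N\,y_N^q$. Take a free group on the $3k+6$ variables $\tau$, $S$, $B$ and $X_d,Y_d,Z_d$ ($0\le d\le k$). Define $\phi$ and $\psi$ by the following table, in which $1\le d\le k$.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 &\phi&\psi\\ \hline
\tau&t^{5\alpha}&t^{5\beta}\\ \hline
X_d&x_d&(x_{d+1})^{3^{|g_d|}}\\
Y_d&y_d&(y_{d+1})^{3^{|h_d|}}\\
Z_d&z_d&\langle\nu(g_d),\nu(h_d)\rangle_{d+1}\\ \hline
X_0&x_0&r_0\\
Y_0&y_0&r_0^{-1}\\
Z_0&z_0&1\\ \hline
S&1&s_0\,\langle\nu(g_1),\nu(h_1)\rangle_1\\
B&1&s_0\,s_\beta^{-1}
\end{array}
$$
The constant is $a=s_0$.

For a variable $V\ne\tau$ put $V(n)=\tau^nV\tau^{-n}$. Then $\phi(V(n))$ is obtained from $\phi(V)$ by adding $\alpha n$ to the subscripts of $x,y,z,r,s$. Likewise, $\psi(V(n))$ is obtained from $\psi(V)$ by adding $\beta n$ to them.

\medskip
\noindent{\bf Claim 2.} If the instance has a match, then the conclusions of 1) hold.

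\medskip
For $N=\alpha n+d$ with $0\le d\le k$, and $p,q\in\Z$, put
$$
w_N(p,q)=X_d(n)^p\,Z_d(n)\,Y_d(n)^q.
$$
The table gives the following equalities in the free group $F(t,u)$:
$$
\phi(w_N(p,q))=\langle p,q\rangle_N,\qquad
\psi(w_N(p,q))=
\begin{cases}
\langle p',q'\rangle_{T(N)}&\text{if }d\ne0,\\
r_{\beta n}^{\,p-q}&\text{if }d=0,
\end{cases}
$$
where $(p',q',1)^{\top}=M_d\,(p,q,1)^{\top}$.

Let $d_1,\ldots,d_m$ be a match and let $(p_j,q_j,1)^{\top}=M_{d_j}\cdots M_{d_1}v_0$. By Lemma~\ref{le:paterson} we have $p_m=q_m$. Choose $n$ and $N_0,\ldots,N_m$ as in Claim~1 and put
$$
w=B(0)B(1)\cdots B(n-1)\cdot S(n)\cdot w_{N_0}(p_0,q_0)\cdots w_{N_m}(p_m,q_m).
$$
Then
\begin{align*}
\phi(w)&=\langle p_0,q_0\rangle_{N_0}\cdots\langle p_m,q_m\rangle_{N_m},\\
\psi(w)&=s_0s_{\beta n}^{-1}\cdot s_{\beta n}\langle p_0,q_0\rangle_{N_0}\cdot\langle p_1,q_1\rangle_{N_1}\cdots\langle p_m,q_m\rangle_{N_m}\cdot1.
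\end{align*}
So $a\phi(w)=\psi(w)$ in $F(t,u)$.

Let $\tilde w$ be the word obtained from a different value of $n$. Among $N_0,\ldots,N_m$ only $N_0=\beta n+1$ lies in $\beta\Z+1$. So $n$ can be recovered from the image of $\phi(w)$ in $W$, and therefore $\phi(w)\ne\phi(\tilde w)$ in $W$. For $w'=w^{-1}\tilde w$ we get $\phi(w')=\psi(w')\ne1$ in $W$. This proves the claim.

\medskip
\noindent{\bf Claim 3.} Suppose that $a^\varepsilon\phi(w)=\psi(w)$ in $W$, where either $\varepsilon=1$, or $\varepsilon=0$ and $\phi(w)\ne1$ in $W$. Then the instance has a match.

\medskip
Compare the exponent sums of $t$ on the two sides. Since $\alpha\ne\beta$, the exponent sum of $\tau$ in $w$ is zero. Hence $w$ is a product of elements $V(n)^{\pm1}$ with $V\neq\tau$, and both sides lie in the base group of $W$. This group is free abelian on the elements $x_N,y_N,z_N,r_N,s_N$.

For $N=\alpha n+d$ with $0\le d\le k$, let $\xi(N)\in\Z^3$ be the column of the exponent sums of $X_d(n),Y_d(n),Z_d(n)$ in this product. Let $\sigma(n)$ be the exponent sum of $S(n)$. Both functions have finite support. The element $\phi(w)$ involves only the $x_N,y_N,z_N$, and their exponents form the column $\xi(N)$. Comparing these exponents with those in $\psi(w)$ we obtain
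\begin{align}
\xi(T(N))&=M_d\,\xi(N)&&\text{if }N\equiv d\ (\mathrm{mod}\ \alpha),\ 1\le d\le k,\label{eq:step}\\
\xi(\beta n+1)&=\sigma(n)\,v_0&&\text{for all }n,\label{eq:start}\\
\xi(N)&=0&&\text{if }N\notin(\beta\Z+1)\cup\operatorname{Im}T.\label{eq:rest}
\end{align}
Comparing the exponents of $r_{\beta n}$ shows that
\begin{equation}\label{eq:end}
\text{the first two coordinates of $\xi(\alpha n)$ are equal, for all }n.
\end{equation}
Comparing the total exponents of all the $s_N$ shows that $\sum_n\sigma(n)=\varepsilon$.

We first find $n$ with $\sigma(n)\ne0$. If $\varepsilon=1$, such an $n$ exists by the last equality. If $\varepsilon=0$, then $\xi(N)\ne0$ for some $N$. Apply $T^{-1}$ to $N$ as long as possible. By \eqref{eq:step} all the resulting points lie in the finite support of $\xi$, and they are distinct because $T$ has no periodic points. So the process stops at a point of the support that is not in $\operatorname{Im}T$. By \eqref{eq:rest} and \eqref{eq:start} this point is $\beta n+1$ with $\sigma(n)\ne0$.

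Now put $N_0=\beta n+1$ and $N_j=T(N_{j-1})$ as long as this is defined. Let $d_j\in\{1,\ldots,k\}$ be the residue of $N_{j-1}$ modulo $\alpha$. By \eqref{eq:start} and \eqref{eq:step},
$$
\xi(N_j)=\sigma(n)\,M_{d_j}\cdots M_{d_1}v_0.
$$
This vector is non-zero, since its third coordinate is $\sigma(n)$. The points $N_j$ are distinct and $\xi$ has finite support, so the sequence ends at some $N_m\in\alpha\Z$. By \eqref{eq:end} and Lemma~\ref{le:paterson}, the sequence $d_1,\ldots,d_m$ is a match.

Claim~3 is the contrapositive of 2), so the theorem is proved.
\end{proof}

\begin{corollary}\label{co:section}
If a finitely generated group $G$ involves $\Z\wr\Z$, then $\GPCP_{21}(G)$ is undecidable.
\end{corollary}
\begin{proof}
Let $H\le G$ map onto $W$, and fix preimages of $t$ and $u$ in $H$. This factors the natural map $F(t,u)\to W$ through $H$. Apply Theorem~\ref{th:reduction} with $k=5$ and map the resulting instance to $H$. If there is a match, then the solution in $F(t,u)$ is a solution in $G$. Conversely, a solution in $G$ is a solution in $H$, hence in $W$, and so there is a match.
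\end{proof}

\begin{corollary}\label{co:subgroup}
If a finitely generated group $G$ contains $\Z\wr\Z$, then $\PCP_{21}(G)$ is undecidable.
\end{corollary}
\begin{proof}
By Theorem~\ref{th:reduction} with $k=5$, the instance $\phi,\psi$ of $\PCP$ has a solution in $W$ if and only if there is a match.
\end{proof}

The \emph{double twisted conjugacy problem for endomorphisms} in $G$ asks, given $\phi,\psi\in\operatorname{End}(G)$ and $a,b\in G$, whether $a\phi(g)=\psi(g)b$ for some $g\in G$.

\begin{corollary}\label{co:free-solvable}
Let $G$ be a free solvable group of derived length at least $2$ on $n\ge2$ generators. Then $\PCP(G)$ and $\GPCP(G)$ are undecidable. If $n\ge21$, then the double twisted conjugacy problem for endomorphisms is undecidable in $G$.
\end{corollary}
\begin{proof}
The group $G$ contains a free metabelian group on two generators. The latter has infinite Pr\"ufer rank, so it contains $W$ by Lemma~\ref{le:structure}. This gives the first statement. If $n\ge21$, extend an instance of $\GPCP_{21}(G)$ to $n$ pairs by adding pairs $(1,1)$. Since $G$ is relatively free, $\phi$ and $\psi$ then induce endomorphisms of $G$, and the instance becomes a double twisted conjugacy problem with $b=1$.
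\end{proof}

\section{$\PCP$ and $\GPCP$ in groups of finite rank}\label{se:finite-rank}

In this section we solve the orbit and stabilizer problems for virtually solvable groups of rational matrices, and then deduce the classification.

Until Theorem~\ref{th:orbit} we assume that $\Lambda=\langle\lambda_1,\ldots,\lambda_r\rangle\le\GL_m(\Q)$ and that $U=[\Lambda,\Lambda]$ is unipotent. The group $U$ is the normal closure of the commutators $c_{ij}=[\lambda_i,\lambda_j]$. So its elements can be enumerated, although it need not be finitely generated. Let $\bN$ be the Zariski closure of $U$, and let $\fu$ be the $\Q$-span of $\log U$. We denote by $\Af$ the ring of finite adeles of $\Q$.

We need the following standard facts on unipotent groups, see \cite{Borel,PR,Segal}.
\begin{itemize}
\item[(U1)] The space $\fu$ is a nilpotent Lie algebra, and $\bN(K)=\exp(\fu\otimes K)$ for every field $K\supseteq\Q$. The group $\bN(\Q)$ is torsion-free nilpotent of finite rank, and each of its elements has a positive power in $U$.
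\item[(U2)] The orbits of $\bN$ on affine $m$-space are Zariski closed. If $x,y\in\Q^m$ lie in one $\bN(K)$-orbit for some field $K\supseteq\Q$, then they lie in one $\bN(\Q)$-orbit. The stabilizer of $x$ in $\bN$ is the unipotent $\Q$-group with Lie algebra $\{X\in\fu\mid Xx=0\}$.
\item[(U3)] For every unipotent $\Q$-group $\bS$, the group $\bS(\Q)$ is dense in $\bS(\Af)$.
\item[(U4)] Let $\Gamma\le\bN(\Q)$ be finitely generated and Zariski dense, and let $\Gamma_p$ be its closure in $\bN(\Q_p)$. Then $\prod_p\Gamma_p$ is a compact open subgroup of $\bN(\Af)$, and its intersection with $\bN(\Q)$ is $\Gamma$.
\end{itemize}

The algebra $\fu$ is the smallest Lie subalgebra of $\mathrm{Mat}_m(\Q)$ that contains all $\log c_{ij}$ and is invariant under conjugation by all $\lambda_i^{\pm1}$. Hence a basis of $\fu$ can be computed by linear algebra.

The algorithm has three parts. We solve the orbit problem modulo $\bN(\Q)$, then we solve it for $U$, and then we show that what is left is a finite search.

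For $n\in\Z^r$ write $\lambda^n=\lambda_1^{n_1}\cdots\lambda_r^{n_r}$. The group $\Lambda$ normalizes $\bN(\Q)$, so it permutes the $\bN(\Q)$-orbits in $\Q^m$, and it does so through its abelian quotient $\Lambda/U$. Therefore the set
$$
L(v,w)=\{n\in\Z^r\mid\lambda^nv\in\bN(\Q)w\}
$$
is either empty or a coset of the subgroup $L(v,v)$ of $\Z^r$.

\begin{lemma}\label{le:abelian}
Given $\Lambda$ and $v,w\in\Q^m$, one can decide whether $L(v,w)$ is empty, find an element of it if it is not, and compute generators of $L(v,v)$.
\end{lemma}
\begin{proof}
By (U1) and (U2) the orbit of $w$ under $\bN$ is closed and is the image of the polynomial map $X\mapsto\exp(X)w$. So elimination yields rational polynomials that define this orbit. Let $d$ bound their degrees, and let $P$ be the space of rational polynomials of degree at most $d$ on $\Q^m$, with the natural action of $\Lambda$. For $y\in\Q^m$ let $I(y)\subseteq P$ consist of the polynomials that vanish on $\bN(\Q)y$. This subspace is computable by linear algebra, and $I(\lambda y)=\lambda I(y)$ for $\lambda\in\Lambda$. We have
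$$
\lambda v\in\bN(\Q)w\iff\lambda I(v)=I(w).
$$
The implication from left to right is clear. Conversely, if $I(\lambda v)=I(w)$, then $\lambda v$ satisfies the equations of the orbit of $w$, and (U2) applies.

If $I(v)$ and $I(w)$ have different dimensions, then $L(v,w)$ is empty. Otherwise let $e$ be their dimension, and let $\omega_v,\omega_w\in\bigwedge^eP$ span the lines $\bigwedge^eI(v)$ and $\bigwedge^eI(w)$. Then $n\in L(v,w)$ if and only if $\lambda^n\omega_v$ is a scalar multiple of $\omega_w$.

The group $U$ preserves $I(v)$ and acts on it unipotently, so it fixes $\omega_v$. Being normal, it acts trivially on the span $E$ of $\Lambda\omega_v$. Thus $\lambda_1,\ldots,\lambda_r$ act on $E$ by commuting invertible matrices $A_1,\ldots,A_r$. Let $\mathcal A$ be the unital algebra that they generate. It contains their inverses, and $E=\mathcal A\omega_v$. Since $\mathcal A$ is commutative, an element of $\mathcal A$ is determined by its value at $\omega_v$.

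If $\omega_w\notin E$, then $L(v,w)$ is empty. Otherwise compute $C\in\mathcal A$ with $C\omega_v=\omega_w$. Then $n\in L(v,w)$ if and only if $A_1^{n_1}\cdots A_r^{n_r}$ is a scalar multiple of $C$. This is impossible if $C$ is singular. If $C$ is invertible, it is equivalent to
$$
(\operatorname{Ad}A_1)^{n_1}\cdots(\operatorname{Ad}A_r)^{n_r}(\operatorname{Ad}C)^{-1}=1,
$$
where $\operatorname{Ad}$ denotes the conjugation action on $\operatorname{End}(E)$. By \cite{BBCIL}, one can compute a basis of the lattice of all multiplicative relations among finitely many commuting invertible rational matrices. From this basis we obtain $L(v,w)$. Taking $w=v$ gives $L(v,v)$.
\end{proof}

We turn to the orbits of $U$. Let $U_p$ be the closure of $U$ in $\bN(\Q_p)$. Write $U$ as the union of an ascending chain of finitely generated Zariski dense subgroups $\Gamma^{(1)}\le\Gamma^{(2)}\le\cdots$. By (U4) the union of the groups $\Gamma^{(i)}_p$ is an open subgroup of $\bN(\Q_p)$. It is therefore closed, and so it equals $U_p$.

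\begin{lemma}\label{le:local-global}
Let $x,y\in\Q^m$. If $y\in U_px$ for every prime $p$, then $y\in Ux$.
\end{lemma}
\begin{proof}
By (U2) we have $y=gx$ for some $g\in\bN(\Q)$. Let $\bS$ be the stabilizer of $x$ in $\bN$. The hypothesis says that for every $p$ there is $s_p\in\bS(\Q_p)$ with $gs_p\in U_p$. For all but finitely many $p$ we have $g\in\Gamma_p^{(1)}$, and for these $p$ we take $s_p=1$. Then $s=(s_p)$ lies in $\bS(\Af)$, and $gs\in\prod_p\Gamma^{(i)}_p$ for some $i$. This product is open, so by (U3) there is $s'\in\bS(\Q)$ such that $gs'$ lies in it. By (U4) we get $gs'\in\Gamma^{(i)}\le U$, and $gs'x=y$.
\end{proof}

\begin{lemma}\label{le:definable}
Every open subgroup $O$ of $\bN(\Q_p)$ is definable in the valued field $\Q_p$ by a first-order formula with parameters.
\end{lemma}
\begin{proof}
Regard a finite-dimensional nilpotent Lie algebra $\fn$ over $\Q_p$ as a group by means of the Baker--Campbell--Hausdorff formula. We show by induction on $\dim\fn$ that every open subgroup $O$ of $\fn$ has the form $O=\fd\cdot C$, where $\fd$ is an ideal and $C$ is a compact set.

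If $O$ is compact, take $\fd=0$. Otherwise let $0=\fz_0\subset\fz_1\subset\cdots$ be the upper central series of $\fn$, and let $j$ be minimal such that $O\cap\fz_j$ is not compact. The image $\bar O$ of $O\cap\fz_j$ in the vector space $\fz_j/\fz_{j-1}$ is an open subgroup. It is not compact, because $O\cap\fz_{j-1}$ is compact. Hence $\bar O$ is unbounded.

Suppose that $j\ge2$. Choose a basis $b_1,\ldots,b_s$ of $\fn$ inside $O$. The linear map
$$
\fz_j/\fz_{j-1}\to(\fz_{j-1}/\fz_{j-2})^s,\qquad z\mapsto([z,b_1],\ldots,[z,b_s]),
$$
is injective. Modulo $\fz_{j-2}$ these Lie brackets coincide with group commutators. So the map sends the unbounded set $\bar O$ into the image of the compact set $(O\cap\fz_{j-1})^s$, a contradiction.

Thus $j=1$, and $O\cap\fz_1$ is an unbounded closed $\Z_p$-submodule of $\fz_1$. It contains a line $\ell$: rescale an unbounded sequence of its elements to norm $1$, and take the line through a limit point. Now apply the induction hypothesis to $O/\ell\le\fn/\ell$ and lift the ideal and the compact set to $\fn$.

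For an open subgroup $O\le\bN(\Q_p)$ we therefore have $O=\exp(\fd)\,C$ with $C\subseteq O$ compact. For large $e$ the open subgroup $K=\bN(\Q_p)\cap(I+p^e\mathrm{Mat}_m(\Z_p))$ lies in $O$, and $C$ is covered by finitely many cosets $fK$ with $f\in O$. So $O$ is a finite union of sets $\exp(\fd)fK$. These sets are definable, since $\exp$ is a polynomial map.
\end{proof}

\begin{proposition}\label{pr:unipotent}
Given $\Lambda$ and $x,y\in\Q^m$, one can decide whether $y\in Ux$.
\end{proposition}
\begin{proof}
We run two searches in parallel. The first one enumerates $U$ and stops if it finds an element that takes $x$ to $y$.

The second one enumerates the pairs $(p,\theta)$, where $p$ is a prime and $\theta(M,c)$ is a formula of the language of valued fields in the entries of an $m\times m$ matrix $M$ and a tuple of parameters $c$. For each pair it tests the following statement in $\Q_p$:
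\begin{quote}
for some $c$ the set $O=\{M\mid\theta(M,c)\}$ is a subgroup of $\GL_m(\Q_p)$ that is normalized by all $\lambda_i$, contains all $c_{ij}$, and contains no $M$ with $Mx=y$.
\end{quote}
This is a first-order sentence. The theory of $\Q_p$ is decidable, uniformly in $p$, by the theorem of Ax--Kochen and Ershov \cite{AK,Ers}, so the test is effective. The search stops if the statement is true.

Any subgroup $O$ as in the statement contains $U$. So if the second search stops, then $y\notin Ux$. Conversely, if $y\notin Ux$, then $y\notin U_px$ for some $p$ by Lemma~\ref{le:local-global}. The group $O=U_p$ is definable by Lemma~\ref{le:definable} and has all the listed properties, so the second search stops.
\end{proof}

For $v\in\Q^m$ put $\Lambda_1=\{\lambda\in\Lambda\mid\lambda v\in\bN(\Q)v\}$. Then $\Lambda_1=\langle U,\mu_1,\ldots,\mu_s\rangle$, where the $\mu_j$ are the elements $\lambda^n$ with $n$ in a finite generating set of $L(v,v)$.

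\begin{lemma}\label{le:finite}
The set $\Lambda_1v$ is a union of finitely many $U$-orbits.
\end{lemma}
\begin{proof}
Choose $f_j\in\bN(\Q)$ with $\mu_jv=f_jv$. Let $H\le\bN(\Q)$ be generated by $U$ and all the $\Lambda$-conjugates of $f_1,\ldots,f_s$. Since $\Lambda$ normalizes $H$, we have $\mu_jHv=H\mu_jv=Hv$. Hence $\Lambda_1v\subseteq Hv$, and it suffices to show that $U$ has finite index in $H$.

By (U1) there is $e\ge1$ with $f_j^e\in U$ for all $j$. As $U$ is normal in $\Lambda$, the $e$-th power of each of the chosen generators of $H$ lies in $U$. Let $\gamma_i$ be the $i$-th term of the lower central series of $H$. The quotient $\gamma_i/\gamma_{i+1}$ is generated by the commutators $[a_1,\ldots,a_i]$ of generators, and
$$
[a_1,\ldots,a_i]^{e^i}\equiv[a_1^e,\ldots,a_i^e]\pmod{\gamma_{i+1}}.
$$
So the abelian group $\gamma_i/(U\cap\gamma_i)\gamma_{i+1}$ has finite exponent. It has finite rank by (U1), and is therefore finite. Its order is the index of $U\gamma_{i+1}$ in $U\gamma_i$. Since $H$ is nilpotent, the index of $U$ in $H$ is finite.
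\end{proof}

\begin{theorem}\label{th:orbit}
There is an algorithm that, given generators of a virtually solvable group $\Lambda\le\GL_m(\Q)$ and vectors $v,w\in\Q^m$, decides whether $w\in\Lambda v$ and whether $\Lambda_v$ is trivial.
\end{theorem}
\begin{proof}
Assume first that $U=[\Lambda,\Lambda]$ is unipotent. Compute $\mu_1,\ldots,\mu_s$ by Lemma~\ref{le:abelian}. The group $D=\langle\mu_1,\ldots,\mu_s\rangle$ permutes the $U$-orbits, and the $D$-orbit of $Uv$ is finite by Lemma~\ref{le:finite}. Proposition~\ref{pr:unipotent} lets us compare $U$-orbits, so we can construct the Schreier graph of this finite action. It yields vectors $v_1,\ldots,v_l$ with $\Lambda_1v=Uv_1\cup\dots\cup Uv_l$, and generators $\delta_1,\ldots,\delta_q$ of the stabilizer in $D$ of the set $Uv$.

If $L(v,w)$ is empty, then $w\notin\Lambda v$. Otherwise take $n\in L(v,w)$ and put $w'=(\lambda^n)^{-1}w$, so that $w'\in\bN(\Q)v$. Then $w\in\Lambda v$ if and only if $w'\in\Lambda_1v$. We decide this by comparing $w'$ with $v_1,\ldots,v_l$, using Proposition~\ref{pr:unipotent}.

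Next find, by enumeration, elements $a_i\in U$ with $a_i\delta_iv=v$. We have
$$
\Lambda_v\le U\langle\delta_1,\ldots,\delta_q\rangle=U\langle a_1\delta_1,\ldots,a_q\delta_q\rangle,
$$
so $\Lambda_v$ is generated by $U\cap\Lambda_v$ and the elements $a_i\delta_i$. By (U1) and (U2), the group $U\cap\Lambda_v$ is trivial if and only if no non-zero $X\in\fu$ satisfies $Xv=0$. Thus we can decide whether $\Lambda_v$ is trivial.

Now let $\Lambda$ be an arbitrary virtually solvable group. Enumerate the subgroups of finite index in the free group on the given generators, together with their Schreier generators. For each of them test whether its image in $\Lambda$ is triangularizable over $\bar\Q$. This test is effective, since the theory of $\bar\Q$ is decidable. By the Lie--Kolchin--Mal'cev theorem some test succeeds. We obtain generators of a subgroup $\Lambda_0$ with unipotent derived subgroup, and elements $\kappa_i$ such that $\Lambda$ is the union of the finitely many cosets $\kappa_i\Lambda_0$.

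Then $w\in\Lambda v$ if and only if $\kappa_i^{-1}w\in\Lambda_0v$ for some $i$, which is decidable by the first case. If $v$ has non-trivial stabilizer in $\Lambda_0$, then $\Lambda_v\ne1$. Otherwise each coset $\kappa_i\Lambda_0$ has at most one element fixing $v$. Such an element exists if and only if $\kappa_i^{-1}v\in\Lambda_0v$. In that case we find it by enumeration and compare it with the identity matrix.
\end{proof}

\begin{corollary}\label{co:decidable}
Both $\PCP$ and $\GPCP$ are decidable in every finitely generated virtually solvable subgroup of $\GL_m(\Q)$.
\end{corollary}
\begin{proof}
Combine Lemma~\ref{le:orbit} and Theorem~\ref{th:orbit}.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{th:main}
Let $G$ be a finitely generated linear group over a field of characteristic zero. The following conditions are equivalent.
\begin{itemize}
\item[1)] $\GPCP(G)$ is decidable.
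\item[2)] $\GPCP_{21}(G)$ is decidable.
\item[3)] $G$ does not involve $\Z\wr\Z$.
\item[4)] $G$ has finite rank.
\item[5)] $G$ is isomorphic to a virtually solvable subgroup of some $\GL_m(\Q)$.
\end{itemize}
If they hold, then $\PCP(G)$ is decidable as well.
\end{theorem}
\begin{proof}
Clearly 1) implies 2), and 4) implies 3). By Corollary~\ref{co:section}, 2) implies 3). By Proposition~\ref{pr:alternative}, 3) implies both 4) and 5). By Corollary~\ref{co:decidable}, 5) implies 1) and the decidability of $\PCP(G)$.
\end{proof}

\begin{theorem}\label{th:metabelian}
Let $G$ be a finitely generated torsion-free metabelian group. If $G$ has finite rank, then $\PCP(G)$ and $\GPCP(G)$ are decidable. Otherwise both are undecidable.
\end{theorem}
\begin{proof}
If $G$ has finite rank, it embeds in some $\GL_m(\Q)$ by Wehrfritz's theorem, and Corollary~\ref{co:decidable} applies. Otherwise $G$ contains $\Z\wr\Z$ by Lemma~\ref{le:structure}, since $[G,G]$ is abelian. Then Corollaries~\ref{co:section} and~\ref{co:subgroup} apply.
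\end{proof}

\begin{remark}
For the homogeneous problem the classification of linear groups of characteristic zero is not complete. By Theorem~\ref{th:main}, Corollary~\ref{co:subgroup} and \cite{Car}, the only case left is that of virtually solvable groups that involve $\Z\wr\Z$ but do not contain it.
\end{remark}

\begin{remark}
In positive characteristic the first open case is the lamplighter group $(\Z/p\Z)\wr\Z$. Our reduction does not apply to it, because Lemma~\ref{le:paterson} needs unbounded integers. On the other hand, an algorithm for $\GPCP$ in this group would answer questions of the kind that arise in Mahler's problem on the powers of $3/2$ \cite{Mah}. Indeed, consider the pairs
$$
(t^4,t^6),\quad(u_0,u_0),\quad(u_1,u_2),\quad(u_2,u_3),\quad(u_3,1)
$$
and the constant $u_n$, where $u_i=t^iut^{-i}$. Put $f(N)=\lceil3N/2\rceil$. The instance has a solution if and only if $u_n$ lies in the subgroup generated by the elements $u_N^{-1}u_{f(N)}$ with $N\not\equiv3$ and the elements $u_N$ with $N\equiv3\pmod4$. This happens exactly when the sequence $n,f(n),f^2(n),\ldots$ contains a number congruent to $3$ modulo $4$.
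\end{remark}

\end{document}
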